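# Persistence without a power law in the ANNNI chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the persistence probability $P(t)$ of the axial next-nearest neighbour Ising (ANNNI) chain at zero temperature, with frustration parameter $\kappa$. For $0<\kappa<1$ and random initial spins we prove that $-\ln P(t)$ is of order $\sqrt t$. For $\kappa>1$ we start from independent defects of density $p$, the random state being $p=1/2$. For every $p$, the defect density is at most of order $\sqrt{\ln t/t}$ and $-\ln P(t)$ is at most of order $(\ln t)^{3/2}$. For all sufficiently small $p$ we prove that both orders are exact, so that $P(t)$ decays faster than any power. The two matching bounds remain open at $p=1/2$.

## I. Introduction

The persistence probability $P(t)$ is the chance that a given spin has never flipped by time $t$ after a quench. In the nearest neighbour Ising chain at zero temperature it decays as $t^{-3/8}$ [1], and power laws occur in many other coarsening systems [2].

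Sen and Dasgupta [3] examined the effect of frustration by simulating the ANNNI chain,
$$H=-\sum_x\left(S_xS_{x+1}-\kappa S_xS_{x+2}\right),\qquad S_x=\pm1 .$$
For $0<\kappa<1$ they fitted $-\ln P(t)\propto t^{0.45}$. Later simulations of repelling walkers gave the exponent $0.50\pm0.02$ [4]. For $\kappa>1$ they reported $P(t)\sim t^{-0.69}$, and a defect density $t^{-1/z'}$ with $z'\simeq2.3$.

Other work suggests a different picture for $\kappa>1$. Redner and Krapivsky [5] identified the defects and their reactions, and predicted from rate equations the three-body law $\sqrt{\ln t/t}$. Simulations with multi-spin updates agree with it [6]. For the reaction $3A\to\emptyset$, Cardy [7] predicted by the renormalisation group that a site stays unvisited with probability $\exp[-\mathrm{const}\,(\ln t)^{3/2}]$. Related rigorous results are Spohn's $e^{-c\sqrt t}$ bounds on spin correlations in a constrained Ising chain, obtained through the exclusion process [8], and Stephenson's density law for many-body annihilation in high dimensions [9].

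Here we prove that the stretching exponent for $0<\kappa<1$ is exactly $1/2$, and we exclude any asymptotic value $z'>2$ for $\kappa>1$. Our main result is that the laws predicted in [5] and [7] both hold in the ANNNI chain when the initial defects are dilute. In that case there is no persistence exponent.

Section II states the results and treats $\kappa<1$. Section III controls the defects for $\kappa>1$, and Section IV deduces the persistence law. Section V discusses what is left open.

## II. Local persistence in the ANNNI chain

*The model*

Each site of the infinite chain has a Poisson clock of rate one. At a ring the spin flips if this lowers the energy, and flips with probability $1/2$ if the energy is unchanged.

Site $x$ holds a *defect* if $S_{x-1}=S_{x+1}$. Initially $(S_0,S_1)$ is uniform and the sites hold defects independently with probability $p\in(0,1)$. For $p=1/2$ the spins are independent, as in [3]. We write $\rho(t)$ for the defect density and $P(t)$ for the probability that $S_0$ has not flipped. The letters $c,C$ denote positive constants whose values may change.

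Two standard facts are used often. First, influence travels only along chains of clock rings, so it covers a distance $D\ge Ct$ in time $t$ with probability at most $e^{-cD}$. Second, a martingale $Y$ started at $0$, with jumps at most $b$, satisfies [10]
$$\Pr(|Y_t|\ge u,\ \langle Y\rangle_t\le V)\le 2e^{-u^2/(2V+2bu)}. \tag{1}$$

### Case I: $0<\kappa<1$

**Theorem 1.** *For $0<\kappa<1$ and $p=1/2$, we have $c\sqrt t\le-\ln P(t)\le C\sqrt t$ for large $t$.*

A domain of length 1 flips at rate 1, which removes two walls. Interior spins never flip. The end spin of a domain of length $d\ge2$, facing a domain of length $d'$, flips at rate
$$\tfrac12\mathbf 1(d\ge3)+\tfrac12\mathbf 1(d'=1). \tag{2}$$
Put $\ell=\lceil\sqrt t\,\rceil$.

*Lower bound on $P$.* If the $i$th wall to the right of the origin lies on the bond $(x_i-1,x_i)$, give it the level $y_i=x_i-2i$. The level changes by $d-2$ across a domain of length $d$. Define levels on the left by reflection.

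Let $g(y)=\sin(\pi y/2\ell)$ on $[0,\ell]$, with $g=0$ below and $g=1$ above this interval. Let $F$ be the product of $g(y_i)$ over all walls. While $F>0$, the spin $S_0$ is interior. For $y\ge1$ put
$$g_+(y)=\frac{g(y+1)}{g(y)}-1,\qquad g_-(y)=1-\frac{g(y-1)}{g(y)} .$$
Both vanish for $y>\ell$. Also $g_+$ is nonincreasing, $g_-(y+1)\le g_+(y)$, and $g_+-g_-\ge-(\pi/2\ell)^2$.

Consider the drift of $F$, divided by $F$, due to the right half-line. The second term of (2) contributes at least $-g_-(y)/2$ for each domain of length 1 whose left wall has level $y$. The flip of that domain contributes at least $1/g(y-1)-1\ge g_-(y)$, which compensates. The first term of (2) contributes
$$-\tfrac12g_-(y_1)+\tfrac12\sum_{i:\,y_{i+1}>y_i}\left[g_+(y_i)-g_-(y_{i+1})\right].$$
Each bracket is nonnegative. Keep only those in which $y_{i+1}$ is a record value, and replace $y_i$ there by the previous record. What remains is $\frac12\sum(g_+-g_-)$ over the record values, which is at least $-C/\ell$. Hence $e^{Cs/\ell}F_s$, stopped when it vanishes, is a submartingale.

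With probability at least $e^{-C\ell}$, the spins in $[-2\ell,2\ell]$ start equal and none of their clocks rings before time 1. At time 1 the asymptotic wall density outside is below $1/2$, by the ergodic theorem. So $y_i\to\infty$ from then on, and $\inf_i(y_i-2\ell)$ at time 1 is finite, with a law independent of $\ell$. Thus $F_1=1$ with conditional probability tending to one, and $P(t)\ge\frac12e^{-C\ell-Ct/\ell}$.

*Upper bound on $P$.* We may discard events of probability $e^{-c\ell}$. Let $N$ and $N_1$ count the walls and the domains of length 1 in $[-\ell,\ell]$. The quantities $N-2N_1$ and $2\ell-2N$ have initial mean $O(1)$ and obey Hoeffding's inequality. They can decrease only through flips at the ends of the interval.

Each of them increases by at least $c\ell$ before time 1. Indeed, in $c\ell$ disjoint blocks a suitable initial pattern and first ring occur independently with positive probability. Hence at time $t_0=\epsilon\ell$, with $\epsilon$ small, both $N$ and $2\ell-2N$ exceed $c\ell$.

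By (2), a domain of length 1 appears only when another disappears. Their density is therefore at most $e^{-s}$ at time $s$. So none is left within distance $t^2$ at time $t_0$, and by finite speed we may assume that there are none at all.

Now read the bonds as a word. The letter $\mathsf W$ is a wall followed by an empty bond, and $\mathsf H$ is any other empty bond. By (2), neighbouring letters are exchanged at rate $1/2$, so the word is a symmetric exclusion process. Let letter 0 contain the bond $(-1,0)$ at time $t_0$.

Let $J$ be the net number of $\mathsf W$'s that have since passed from position 0 to position 1. The boundary between these positions has moved by $-J$ sites, while the transferred letters occupy $2|J|$ bonds. Hence $|J|\ge2$ forces a wall across $S_0$.

Call a time *mixed* if the window of positions $-k+1,\dots,k$ holds at least three letters of each kind. After a mixed time there is a chance $c_k$ that, within unit time, exchanges inside the window move its $\mathsf W$'s first to one end and then to the other. This changes $J$ by at least 3, so $S_0$ flips. Split $[t/2,t]$ into $\ell$ equal periods. It suffices to show that at least $\eta\ell$ of them contain a mixed time, for some $\eta>0$.

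If this fails, one kind of letter has at most two copies in the window throughout a set $A$ of length at least $t/5$, made of at most $\eta\ell+1$ runs of periods. There are at most $e^{\eta'\ell}$ such sets, where $\eta'\to0$ as $\eta\to0$. Fix $A$ and the kind of letter, and let $\xi_s(j)$ indicate that letter at position $j$.

The means of $\xi_s$ solve the heat equation. By the bounds at time $t_0$, the expected window count is at least 4 throughout $[t/2,t]$, if $k$ is a large constant. With $\pi_u$ the heat kernel, put
$$U(s,j)=\int_{A\cap[s,t]}\ \sum_{i\in\text{window}}\pi_{u-s}(j,i)\,du\le C\sqrt t .$$
The window count integrated over $A\cap[t_0,s]$, plus $\sum_jU(s,j)\xi_s(j)$, is a martingale. Its jumps are at most $C\sqrt t$. Its bracket is at most $\frac12\int\sum_j(\nabla U)^2ds$, and multiplying the heat equation for $U$ by $U$ bounds this by $Ct^{3/2}$. By (1), the required deviation $2|A|$ has probability at most $e^{-c\ell}$. A union bound with small $\eta$ finishes the proof. ∎

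### Case II: $\kappa>1$

**Theorem 2.** *Let $\kappa>1$.*

*(i) For every $p\in(0,1)$ and large $t$,*
$$\rho(t)\le C\sqrt{\ln t/t},\qquad -\ln P(t)\le C(\ln t)^{3/2}.$$

*(ii) There is $p_0>0$ such that for $0<p\le p_0$ and large $t$,*
$$\rho(t)\ge c\sqrt{\ln t/t},\qquad -\ln P(t)\ge c(\ln t)^{3/2}.$$

We regard defects as particles. A defect at $x$ has *charge* $S_xS_{x+1}$, and is called $A$ if this is $+1$ and $B$ otherwise. The energies of $A$ and $B$ are $2\kappa-1$ and $2\kappa+1$, so the excess energy per site is comparable to $\rho$. Consecutive particles have equal charges exactly when their distance is odd.

Writing $\circ$ for an empty site, a flip of the middle spin acts as follows (compare [5]). Mirror images are included.

| Move | Rule | Rate |
|---|---|---|
| hop | $A\circ\circ\to\circ\circ A$, $\ B\circ\circ\to\circ\circ B$ | $1/2$ |
| annihilation | $A\circ B\to\circ\circ\circ$ | 1 |
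| conversion | $BB\,\circ\to\circ AA$ | 1 |
| triple reaction | $AAA\to\circ B\,\circ$, $\ BBB\to\circ A\,\circ$ | 1 |

The last three moves are *reactions*. We write $\mu_t(f)$ for the sum of $f$ over the particle positions at time $t$.

## III. Domain dynamics for $\kappa>1$

### A. A uniform upper bound

**Lemma 1.** *Fix $\lambda$ and let $L$ be large. Let $0<f\le\lambda$ be integrable, with $|f'|\le f/L$ and $|f''|\le f/L^2$. For every initial state and $t\ge L^2/4$,*
$$\mathbb E\,e^{\mu_t(f)}\le\exp\Big(C_\lambda\frac{\sqrt{\ln L}}{L}\int f\Big).$$

By Jensen's inequality, this gives the density bound in Theorem 2(i).

*Proof.* Constants may depend on $\lambda$. Number the particles in order. The middle one survives a triple reaction, and a conversion shifts both particles by one site. If particle $i$ starts at $x_i$, set
$$\chi_i(x)=\frac1L\int_{x_i}^xf(y)\tanh\frac{y-x_i}{L}\,dy\ge0 .$$
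Then $|\chi_i'|\le f/L$, $|\chi_i''|\le2f/L^2$, and $f+\chi_i\ge cf(x_i)$. Moreover $\chi_i'\ge\chi_j'$ for $i<j$.

Freeze dead particles where they died. For $s\le u\le cL^2$ put
$$Y_s=\Big(2+\frac{C(u-s)}{L^2}\Big)\mu_s(f)+\sum_{\rm dead}f(x_i(s))+\sum_{\rm all}\chi_i(x_i(s)).$$
Consider a particle, or an adjacent pair, with no other particle within distance 2. The first-order terms of its moves cancel, or have a favourable sign because $\chi_i'\ge\chi_j'$. Its contribution to the relative drift of $e^{Y}$ is thus at most $Cf/L^2$, which the time derivative absorbs.

Any other particle contributes $O(f/L)$ through its displacements. It lies within bounded distance of a possible lethal reaction, which contributes at most $-cf$. Hence $e^Y$ is a supermartingale. With $D$ the sum of $f(x_i)$ over the particles dead at time $u$,
$$\mathbb E\,e^{2\mu_u(f)+cD}\le e^{(2+Cu/L^2)\mu_0(f)}. \tag{3}$$

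Group the particles into consecutive triples. For $2\le w\le L$, call a triple *tight* if its span is at most $w$. Particles outside tight triples have total weight at most $C\int f/w$. We claim that each tight triple loses a member by time $u=w^2+1$ on an event of probability at least $c/\ln w$, and that these events are independent.

Attach all clocks to particles. Measure each of the two inner distances $d$ of a triple by its gap $\lceil d/2\rceil-1$. Compare with the *free* gap process, which uses the same hop clocks, ignores reactions, and never blocks an outward hop of an end particle.

A hop cannot increase the sum of the positive parts of (true gap $-$ free gap). A conversion increases it by at most one. At most three conversions involve the triple before a member dies, since an $A$ becomes a $B$ only when both its neighbours die.

The free process is a random walk on a quadrant of the triangular lattice. This graph has quadratic volume growth and a Poincaré inequality, by comparison with the square quadrant. By Delmotte's theorem [11], its kernel at time $s$ lies between $c/(1+s)$ and $C/(1+s)$ for points within distance $\sqrt s$. So the expected time at the corner up to $w^2$ is at least $c$ from a tight start, and at most $C\ln w$ from the corner. The corner is therefore hit with probability at least $c/\ln w$.

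At that moment the true gaps sum to at most 3. With positive probability the triple's clocks then ring, within unit time, exactly in four rounds of the following form. Each end particle attempts three inward hops, and then the three lethal reactions within the triple are attempted. One round is free of conversions, and it kills a member. This proves the claim.

It follows that $\mathbb E e^{-cD}\le\exp[-(c/\ln w)(\mu_0(f)-C\int f/w)]$. Combine this with (3) by Cauchy–Schwarz. For $w\le w_*=c_*L/\sqrt{\ln L}$, with $c_*$ small, the Markov property and Jensen's inequality show that $y(s)=\ln\mathbb Ee^{\mu_s(f)}$ satisfies
$$y(s+w^2+1)\le\Big(1-\frac c{\ln w}\Big)y(s)+\frac{C\int f}{w\ln w}.$$
Apply this $C\ln w$ times for each of $w=2,4,8,\dots$ up to $w_*$. We reach $y\le C\int f/w_*$ by time $Cw_*^2\ln w_*\le L^2/4$. The bound is uniform in the initial state, so it also holds at later times. ∎

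### B. Comparison with independent walks

From now on $T$ is large, and
$$L=\sqrt T,\qquad M=\sqrt{\ln T},\qquad r=T^{0.4},\qquad R=2^{1000}.$$
Several small parameters will be fixed before $T\to\infty$. The constant $c$ in a probability bound such as $e^{-cM}$ may depend on them. Other constants do not, unless a subscript says so. A probability at most $\exp(-T^{0.01})$ is called *negligible*.

Give each particle a label $a$ and an independent walk $W_a$ started at its position. The walk jumps by $\pm2$ at rate $1/2$ each, and runs for ever. A particle hops when its walk jumps, if the hop is allowed. Adjacent $A$'s exchange labels at rate 1, as in the stirring construction of exclusion. A conversion shifts both labels by one site. The survivor of a triple reaction takes one of the three labels at random. Let $X_a$ be the position of a living label.

A state is *tame* at a point if every interval of length $T^{0.51}$ within distance $2T^2$ of it holds at most $T^{0.02}$ particles. By Lemma 1, with $f$ a translate of $\operatorname{sech}(x/T^{0.51})$, tameness fails with negligible probability once a time $T/4$ has elapsed.

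**Lemma 2.** *Start from a state tame at a point. Except with negligible probability, every label starting within $T^2$ of it satisfies $|X_a-W_a|\le r$ while alive, for a duration $2R^2T$.*

*Proof.* Call a label *exposed* when it can take part in a reaction. It then reacts at rate at least 1. Between two conversions it must survive a triple reaction, which has probability $1/3$. So its number of reactions and its total exposed time have exponential tails, and we may take both to be at most $T^{0.02}$.

An unexposed label is isolated or belongs to a pair $AA$. In the second case it moves outward by 2 at rate $1/2$ and inward by 1 at rate 1. Thus $X_a$ is a martingale up to an error $O(T^{0.02})$. By (1), it moves at most $T^{0.51}$. By Poisson bounds, a label or walk starting beyond distance $T^2$ moves less than a quarter of that initial distance. Hence $a$ meets at most $CT^{0.02}$ labels.

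When $a$ and $b$ are unexposed, $|X_a-X_b|$ has drift 2 if they are adjacent, and nonnegative drift otherwise. By (1), they are adjacent for a time at most $CT^{0.51}$. Now $X_a-W_a$ changes only while $a$ is exposed or has an adjacent label. Its martingale part therefore has bracket at most $CT^{0.53}$, and (1) applies again. Each exception has probability at most $\exp(-cT^{0.02})$, and there are polynomially many. ∎

All weights below decay exponentially on the scale $L$. Labels starting beyond $T^2$ thus contribute $o(1)$ to them. Replacing $X_a$ by $W_a$ changes each term by a factor $1+O(T^{-0.1})$, which by tameness is also an error $o(1)$ per weight. We omit these errors.

We need three facts about the walks. Let $Q_u$ be their semigroup. For fixed $k$ and $u\ge1$, its kernel is at most $C_ku^{-1/2}e^{-k|x|/\sqrt u}$. Let $\ell$ be a fixed multiple of $L$. Let $0<\Phi\le C$, with $\ln\Phi$ Lipschitz with constant $1/\ell$. Then $Q_u\Phi\asymp\Phi$ for $u\le2\ell^2$.

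**(F1) Disjoint families** (compare [12]). Let $\xi_\tau\in[0,b]$ depend only on the walks in a finite set $\tau$. Let $Y$ be the largest sum of $\xi_\tau$ over a disjoint family. Then
$$\Pr\Big(Y>2\sum_\tau\mathbb E\xi_\tau+u\Big)\le e^{-u/b}.$$
Indeed, $e^{Y/b}$ is at most the sum of $\prod(e^{\xi_\tau/b}-1)$ over all disjoint families. By independence, this sum has mean at most $\exp(2\sum\mathbb E\xi_\tau/b)$.

**(F2) Meetings.** Three walks *meet* when they are within $3r$ of each other. By Lemma 2, a triple reaction requires a meeting. Let $I$ be a time interval of length at most $2\ell^2$. For a triple $\tau$ containing $a$, let $\xi_\tau$ be the supremum of $\Phi(W_a(v))$ over its meeting times $v\in I$, or zero if there are none. For $T^{0.9}\le u\le\ell^2$,
$$\mathbb E\xi_\tau\le\frac{C}{r^2M^2}\int_{I+[0,u]}\mathbb E\left[\Phi(W_a(v));\ \tau\text{ meets at }v\right]dv .$$
To see this, stop at the first meeting in $I$, with $W_a=x$. By Doob's inequality the conditional mean of $\xi_\tau$ is at most $C\Phi(x)$. By the local limit theorem, the walks meet within $C\ell$ of $x$ after a further time $v\in[r^2,u]$ with probability at least $cr^2/v$. This integrates to at least $cr^2M^2$.

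**(F3) Entries and exits.** Let $I$ be as above, with right endpoint $t$, and put $\psi(v,x)=Q_{t-v}\Phi(x)$. Suppose that labels enter and leave a list at stopping times in $I$, all leaving by time $t$. Take the sum of $\psi(v,W_a(v))$ over exits minus its sum over entries. This is the final value of a martingale with jumps $O(1/\ell)$ and bracket at most $C\ell^{-2}\sum_a\int_I\Phi(W_a(v))\,dv$.

### C. One short time step

Box $z\in\mathbb Z$ has centre $o_z=2RLz$. Put $e_z(x)=\operatorname{sech}((x-o_z)/L)$. A family of events $(E_z)$ is *sparse* if, given any history up to time $T/4$,
$$\Pr\Big(\bigcap_{z\in G}E_z\Big)\le e^{-cM|G|}\qquad\text{whenever }|G|\le T^{0.005}. \tag{4}$$
By the pigeonhole principle, the union of a fixed number of sparse families is sparse.

Fix $\delta\le1/4$ and $\theta\in[e^{-2R/\delta},\delta^2]$. Let $\ell=\delta L$ and $s\in[T,R^2T]$. Let $0<\varphi(x)\le e^{-(|x|-RL)_+/\ell}$, with $\ln\varphi$ Lipschitz with constant $1/\ell$. Put $\varphi_z=\varphi(\cdot-o_z)$ and
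$$m(x)=\mu_s\big(e^{-|\cdot-x|/\ell}\big),\qquad \Lambda_z=\frac{C\ln(1/\theta)}{M^2}\,\mu_s\big(\varphi_zm^2\mathbf 1_{|x-o_z|\le4RL}\big)+C\theta M .$$
Let $\mathcal R(\varphi)$ be the sum of $\varphi$ over the sites of all reactions during $(s,s+\ell^2]$. The next lemma is a one-sided form of the rate equation of [5].

**Lemma 3.** *Outside a sparse family of events:*

*(a) $\mu_s(e_z)\le CM$, and $m\le C\delta M$ within distance $4RL$ of $o_z$;*

*(b) $\mathcal R(\varphi_z)\le\Lambda_z$;*

*(c) $\mu_{s+\ell^2}(\varphi_z)\ge\mu_s(Q_{\ell^2}\varphi_z)-\Lambda_z$.*

*Proof.* Lemma 1 with $f=\sum_{z\in G}e_z$ shows that the events $\{\mu_{T/2}(e_z)>CM\}$ are sparse. So we condition on a state at time $T/2$ that is tame at $o_z$ and has $\mu_{T/2}(e_z)\le CM$, for each $z\in G$. Start the labels at that time. For $3T/4\le v\le2R^2T$,
$$\sum_a\Pr(W_a(v)=x)\le\frac{CM}{L}e^{|x-o_z|/L},\qquad \sum_a\mathbb E\,e_z(W_a(v))\le CM. \tag{5}$$
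Part (a) follows from (5) and (F1) for single walks, with the weights summed over $z\in G$. It suffices to test $m$ on a grid of spacing $\ell$.

Under (a), $m(x)\le CMe^{|x-o_z|/L}$. Removing the indicator from $\Lambda_z$ therefore adds at most $C\ln(1/\theta)e^{-3R/\delta}M\le C\theta M$. Without the indicator, (b) and (c) are additive in the weight. So it suffices to prove them for $\Phi=\sum_{z\in G}\varphi_z$, with error $CE$ where $E=\theta M|G|$, outside probability $e^{-cM|G|}$. All inequalities below are meant in this sense.

Let $I=[s-\theta T,s+\ell^2]$. By (5) and (F1), the bracket in (F3) is at most $CM|G|$. By (1), each use of (F3) then has error at most $E$.

*Triple reactions.* Call a label *fresh* until its first triple reaction in $I$. Weight reactions by $\Phi$. Let $\mathcal T$ count the triple reactions in $I$. Let $\mathcal T_1$ count those involving a fresh label, and $\mathcal T_2$ those whose surviving label was fresh.

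Apply (F3) to the list of labels that have had a triple reaction in $I$, each leaving at its death. Every triple reaction causes two exits, so $\mathcal T\le C\mathcal T_1+CE$. A reaction counted by $\mathcal T_1$ is counted by $\mathcal T_2$ with conditional probability at least $1/3$. Hence $\exp[c(\mathcal T_1-5\mathcal T_2)]$ is a supermartingale, and $\mathcal T_1\le5\mathcal T_2+E$.

A label occurs in at most two reactions counted by $\mathcal T_2$, once as survivor and once as victim. These triples thus split into four disjoint families, and (F1) applies.

For meetings during $[s-\theta T,s+\theta T]$, use (F2) with $u=\theta T$. By (5), the integrand summed over triples is at most $Cr^2M^3|G|/T$. So $\sum\mathbb E\xi_\tau\le CE$.

For later meetings, condition on time $s$, keep only the labels then alive, and take $u=\ell^2$. If three of them are at $x,x',x''$, the integrand at time $s+v$ is at most
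$$C\,\frac{r^2}{v}\,\Phi(x)\,e^{-|x-x'|/\ell-|x-x''|/\ell}.$$
Integrating over $\theta T\le v\le2\ell^2$ and summing over triples gives
$$\mathcal T\le C\ln(1/\theta)M^{-2}\mu_s(\Phi m^2)+CE. \tag{6}$$

*Old $B$'s.* Call a label *old* if it is a $B$ throughout $[s-\theta T,s]$. At time $s$, pair up the old labels within intervals of length $h=LM^{-0.9}$. The unpaired ones have weight at most $CM^{0.9}|G|$.

Two old labels have kept their order. So the difference of their walks ends in $[-2h,2h]$ without having crossed $[-2r,2r]$ during the preceding time $\theta T$. By time reversal and the reflection principle, this has probability at most
$$C\,\frac hL\cdot\frac h{\sqrt{\theta T}}=C_\theta M^{-1.8}.$$
On this event $\varphi_z(W_a(s))\le Ce_z(W_a(s))e_z(W_b(s))$. By Hölder's inequality with exponents $3/2$ and $3$, the expected weight of the pair is at most $C_\theta M^{-1.2}e_z(W_a(T/2))e_z(W_b(T/2))$. The sum over pairs is $o(M)$. By (F1), the old labels have total weight at most $E$ at time $s$.

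*Conclusion.* Apply (F3) to the list which old labels enter at time $s$, and which $B$'s born during $I$ enter at birth. Each leaves when it reacts. Every reaction after $s$ is a triple reaction or causes such an exit. So $\mathcal R(\Phi)\le C\mathcal T+CE$, and (6) gives (b). Finally, (F3) for the living labels on $[s,s+\ell^2]$ gives
$$\mu_{s+\ell^2}(\Phi)\ge\mu_s(Q_{\ell^2}\Phi)-C\mathcal R(\Phi)-E,$$
which is (c). ∎

### D. One scale

Fix a small $\varepsilon$ with $\varepsilon^{-1/2}$ an integer. Take $\delta=\varepsilon^{1/4}$ and $\theta=\varepsilon^2$. Let $\varphi$ be the convolution of $\varphi_*(x)=\cos(\pi x/2RL)\mathbf 1_{|x|\le RL}$ with $e^{-|x|/\ell}/2\ell$.

Call box $z$ *rich* if $\mu_T(\varphi_z)\ge1000\,\varepsilon M$, and *poor* otherwise. Call it *good* if $\mu_{R^2T}(\varphi_z)\ge\varepsilon M$, and *spoiled* if it is rich but not good. In these definitions we cut off the sums at distance $T^2$ from $o_z$, which changes them by $o(1)$.

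**Lemma 4.** *For small $\varepsilon$, the events "$z$ is spoiled" are sparse.*

*Proof.* For all $x,y$,
$$\varphi_*(x+y)+\varphi_*(x-y)\ge\left[2-(\pi y/2RL)^2\right]\varphi_*(x).$$
The walk has variance $4\ell^2$ at time $\ell^2$, so $Q_{\ell^2}\varphi\ge(1-\pi^2\delta^2/2R^2)\varphi$ everywhere.

Beyond $RL$, the weight $\varphi$ is a multiple of $e^{-|x|/\ell}$. A centred normal variable $\zeta$ of variance 4 has $\mathbb E[e^\zeta;|\zeta|\le4]>3.6$. Hence
$$Q_{\ell^2}\varphi\ge3\varphi\quad\text{for }|x|\ge RL+4\ell. \tag{7}$$
In the remaining *core*, $\varphi\ge c\delta$.

Apply Lemma 3 to each of the $(R^2-1)/\delta^2$ steps between $T$ and $R^2T$. Let $Z$ and $Z'$ be the values of $\mu(\varphi_z)$ before and after a step. By (a), the coefficient of $\varphi_z$ in $\Lambda_z$ is at most $C\delta^2\ln(1/\varepsilon)\le1/4$. So $Z'\ge Z/2-C\varepsilon^2M$. In particular, $Z'\ge1000\,\varepsilon M$ if $Z\ge3000\,\varepsilon M$.

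If $Z<3000\,\varepsilon M$, then $m\le Z/\varphi_z\le C\varepsilon M/\delta$ in the core. Outside the core, (7) outweighs the loss. Thus
$$Z'\ge\Big(1-\frac{\pi^2\delta^2}{2R^2}-C\varepsilon^{3/2}\ln\frac1\varepsilon\Big)Z-C\varepsilon^2M .$$
Iterate this for $\min(Z/\varepsilon M,1000)$, which starts at 1000 in a rich box. Since $\delta^{-2}=\varepsilon^{-1/2}$, the resulting lower bound tends to $1000\,e^{-\pi^2/2}>7$ as $\varepsilon\to0$. ∎

The next lemma is the only place where a special property of the initial state is needed. It shows that conversions make the initially neutral chain positively charged.

**Lemma 5.** *There is $\gamma>0$ with the following property. For small $\varepsilon$ and then small $p$, let $T$ be the large solution of $pL=\gamma M$. Then the events "$z$ is poor" satisfy (4), without conditioning.*

*Proof.* Start the labels at time 0, when tameness fails with negligible probability. Put $\psi(v,\cdot)=Q_{T-v}\sum_{z\in G}\varphi_z$. Uniformly in $\varepsilon$, we have $\psi\le C\sum_Ge_z$, and $\psi\ge c$ within distance $L$ of each $o_z$.

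Follow $\sum_aq_a\psi(v,W_a(v))$ over living labels, where $q_a$ is the charge. Its final value is at most $\sum_G\mu_T(\varphi_z)$. Up to the omitted errors, annihilations leave it unchanged. Conversions and $BBB$ reactions add $4\psi$, and $AAA$ reactions subtract $4\psi$. The rest of its change is a martingale.

Fix an arbitrarily small $\eta>0$. Each estimate below holds outside probability $e^{-cM|G|}$. We apply (F1) to the lattice sites, each carrying its independent occupation and walk. As in (F3), the martingale is at most $\eta M|G|$ in size.

*Initial charge.* Put $\sigma_x=S_xS_{x+1}$. The charge at $x$ is $q(x)=(\sigma_{x-1}+\sigma_x)/2$. The variables $q(x)-p\sigma_{x-1}$ are martingale differences with conditional variance at most $p$. Summation by parts gives $\sum\psi\sigma_{x-1}=\sum\psi q+O(|G|)$. So (1) yields $|\sum\psi q|\le\eta M|G|$.

*Triple reactions.* Repeat the count in Lemma 3 with $I=[0,T]$, $\ell=L$, $u=T$ and $\Phi=\sum_Ge_z$. The walks have mean density $p$ at all times, so (F2) gives
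$$\sum\mathbb E\xi_\tau\le Cp^3L^3|G|/M^2=C\gamma^3M|G|.$$
The loss is therefore at most $C(\gamma^3+\eta)M|G|$.

*Conversions.* Put $d=1/p$. Cut the intervals $[o_z-L,o_z+L]$ into blocks of length $kd$, with $k$ a large constant. There are $N\asymp\gamma M|G|/k$ blocks.

Call a block *promising* if the following hold. It contains exactly two particles, both $B$'s within $d$ of its centre. By time $d^2$ their walks reverse order by more than $2r$, while staying within $3d$ of the centre. Given everything to its left, a block is promising with probability at least $ce^{-2k}$. So at least $ce^{-2k}N$ blocks are promising.

Call a block *invaded* if a walk from outside it comes within $4d$ of its centre by time $d^2$. Let $\nu$ be the number of blocks invaded by one walk. Then $\nu$ is at most $2$ plus its range divided by $kd$. For a centre at distance $y\ge kd/2$ from the starting point, this gives
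$$\mathbb E[e^\nu;\ \text{that block is invaded by the walk}]\le Ce^{-10y/d}.$$
Using $e^\nu-1\le\nu e^\nu$ and independence, the number of invaded blocks has exponential moment at most $\exp(Ce^{-5k}N)$.

For large $k$, at least $c\gamma M|G|$ promising blocks are therefore not invaded. Each of them sees a conversion, because two $B$'s cannot change order without reacting.

Altogether $\sum_G\mu_T(\varphi_z)\ge(c\gamma-C\gamma^3-C\eta)M|G|$. Choose $\gamma$, then $\eta$, then $\varepsilon$ small. The boxes of $G$ cannot then all be poor. ∎

### E. All scales

Let $T_0$ be the time in Lemma 5. Put $T_n=R^{2n}T_0$ and $M_n=\sqrt{\ln T_n}$. Let $(n,z)$ denote box $z$ for $T=T_n$. We use the familiar multiscale argument with binary trees of bad boxes (see e.g. [13]).

**Lemma 6.** *For small $p$, the box $(n,0)$ is poor with probability at most $e^{-cM_n}$. For large $j$, the probability that at least half the boxes $(n,0)$ with $j<n\le2j$ are poor is at most $e^{-cj^{3/2}}$.*

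The first statement gives $\rho(T_n)\ge cM_n/\sqrt{T_n}$. Since $\rho$ is nonincreasing, this proves the density bound in Theorem 2(ii).

*Proof.* The *children* of $(n+1,z)$ are the boxes $(n,z')$ with $|z'-Rz|\le R/8$. Their cosine bumps are disjoint and lie in the middle half of the parent's bump, where the parent's weight exceeds $1/2$. Their tails decay faster than the parent's. So their weights sum to at most twice the parent's weight. It follows that a poor box has at least three children that are not good. Each of these is poor or spoiled.

Call $G\subset\mathbb Z$ *thin* if, for every $k\ge0$, each subset of diameter at most $R^k/2$ has fewer than $2^{k+1}$ points. Choosing two children of each point of a thin set, and adding one further point, gives a thin set. This is because children within distance $R^k/2$ have parents within distance $R^{k-1}/2$.

Lemmas 4 and 5 extend to all finite thin sets, with a smaller $c$. To see this, divide the indices into groups of $\lceil T^3\rceil$ consecutive ones. Each group contains at most $T^{0.005}$ points of $G$. Keep alternate groups, containing at least half of $G$. For each of them, run the dynamics using only the clocks within distance $T^3$ of its boxes.

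This changes the status of these boxes only if a chain of those clocks crosses a distance $T^3/2$. That is a local event of probability at most $e^{-T}$. The local systems are independent given the state at $T/4$, so their bounds multiply. For Lemma 5 we start them at time 0. As $(\sigma_x)$ is a symmetric two-state Markov chain, conditioning on the groups to the left then costs at most a factor 2 per group.

We now show by induction that
$$\Pr\big((n,z)\text{ is poor for all }z\in G\big)\le e^{-c'M_n|G|} \tag{8}$$
for thin $G$. Here $c'$ is one third of the constant just obtained. The case $n=0$ is Lemma 5.

At level $n+1$, choose two children of each box of $G$ and mark each as poor or spoiled. There are at most $(2R)^{2|G|}$ choices. Either at least $|G|/2$ children are spoiled, or at least $3|G|/2$ are poor. Each case has probability at most $e^{-3c'M_n|G|/2}$. This proves (8) if $T_0$ is large.

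For the second statement, take the poor boxes $(n,0)$ with $j<n\le2j$ as roots. Give each poor box of level above $j$ two children that are poor or spoiled, avoiding the index 0. Continue down to level $j$. We obtain disjoint binary trees, whose union is thin at each level. Their $N\ge j/2$ leaves are spoiled boxes, or poor boxes of level $j$. There are at most $2^j(2R)^{2N}$ such forests.

Divide the leaves into three classes: poor, spoiled at an even level, and spoiled at an odd level. One class has at least $N/3$ members. The conditional bounds for levels of equal parity multiply, because $T_{n+2}/4\ge T_{n+1}$. Together with (8), this bounds the probability of each forest by $e^{-c'M_jN/3}$. Sum over $N$ and use $M_j\ge\sqrt j$. ∎

## IV. Persistence for $\kappa>1$

### A. Keeping the defects away

Put $e_0(x)=\operatorname{sech}(x/L)$ as before. Call the state at time $T$ *clear* if it is tame at 0, has no particle in $[-L,L]$, and has $\mu_T(e_0)\le KM$. The constant $K$ is chosen below.

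Start labels from a clear state. Require every walk to avoid $[-L/2,L/2]$ until time $4T$, and to end outside $[-3L,3L]$. A walk from $x$ does so with probability at least $\max(c,1-Ce_0(x))\ge e^{-C_0e_0(x)}$, with $C_0$ absolute. So all walks do so with probability at least $e^{-C_0KM}$. By Lemma 2, apart from a negligible event, $S_0$ then does not flip and $[-2L,2L]$ is empty at time $4T$.

Apply Lemma 1 to $(C_0+1)\operatorname{sech}(x/2L)$. The last condition for clearness fails at time $4T$ with probability at most $e^{-(C_0+1)KM+CM}$. Tameness fails with negligible probability. For large $K$, the chain therefore passes to the next clear state, without a flip of $S_0$, with probability at least $\frac12e^{-C_0KM}$.

For any $p\in(0,1)$ a first clear state is reached without a flip with positive probability. It suffices that a long interval starts free of defects and none of its clocks rings. Multiplying over the $O(\ln t)$ scales gives $P(t)\ge\exp[-C(\ln t)^{3/2}]$. This completes Theorem 2(i).

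### B. Forcing a flip

**Lemma 7.** *Given any history up to $T/4$, the probability that box 0 is rich and $S_0$ does not flip during $[T,R^2T]$ is at most $e^{-cM}$.*

*Proof.* We discard events of probability $e^{-cM}$.

*Bringing particles to the origin.* Richness and Lemma 3(a) give at least $\varepsilon M$ particles within distance $(R+1)L$ at time $T$. Use Lemma 3 again, with a much smaller $\delta$, with $\theta=e^{-2R/\delta}$, and with the weight $\varphi=e^{-|x|/\ell}$. Initially
$$Z=\mu(\varphi)\ge\varepsilon e^{-(R+1)/\delta}M\ge\theta M/\delta .$$
As long as this holds, (a) gives $\Lambda_0\le C\delta Z$.

As in (7), $Q_{\ell^2}\varphi\ge3\varphi$ outside $[-4\ell,4\ell]$. If less than half of $Z$ comes from this interval, (c) multiplies $Z$ by at least $1.4$ in one step. But $Z=m(0)\le C\delta M$. So this can go on for at most $C/\delta$ steps, which take a time $C\delta T\le T$.

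Some step thus begins with $N\ge Z/2$ particles in $[-4\ell,4\ell]$. Here $c_\delta M\le N\le M$ and $Z\le M$. By (b), at most $C\delta N$ reactions occur in $[-6\ell,6\ell]$ during that step.

It remains to prove the following, with an absolute constant $\beta>0$. From any such tame state, outside probability $e^{-cN}$, the step contains a flip of $S_0$ or more than $\beta N$ reactions in $[-6\ell,6\ell]$. We then choose $C\delta<\beta$ and sum over the finitely many steps.

*Many trials.* Start new labels and measure time from the beginning of the step. Put $h=k\ell/N$, with $k$ a large constant. Consider the multiples of $h^2$ in $[\ell^2/2,\ell^2-h^2]$. There are at most $N^2/k^2$ such grid times.

For one of the $N$ walks, count its visits to $[-h,h]$ at grid times, on the event that it stays in $[-5\ell,5\ell]$ during the step. By the local limit theorem, the count has mean at least $cN/k$ and second moment at most $C(N/k)^2$. By the Paley–Zygmund inequality and independence, at least $cN$ walks stay inside and make at least $cN/k$ visits each.

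Suppose there are at most $\beta N$ reactions in $[-6\ell,6\ell]$. For small $\beta$, half of these labels survive, and they make at least $cN^2/k$ visits in all. Grid times with at most two of them present account for at most $2N^2/k^2$ visits. Any grid time accounts for at most $N$. For large $k$, there are therefore at least $cN/k$ grid times at which three living labels have their walks in $[-h,h]$. Call any such time a *trial*.

For a trial at time $v$, put
$$J=\sum_{a\text{ alive at }v}q_a(v)\left[\mathbf 1(W_a(v+h^2)>0)-\mathbf 1(W_a(v)>0)\right].$$
Condition on the past and on all walks except three in $[-h,h]$. Then $J$ takes four consecutive integer values, each with probability at least $c$. So $|J|\ge2$ with conditional probability at least $c$. Outside probability $e^{-cN}$, this happens in at least $cN$ trials.

*Each such trial has a flip or a reaction.* We discard two further events. The first is that some walk is within $r+2$ of the origin at an endpoint of a grid interval. This has probability at most $CN^2Zr/\ell\le T^{-c}$. The second is that some walk, within one grid interval, comes that close to the origin and also lies outside $[-5\ell,5\ell]$. By Cauchy–Schwarz and Gaussian tails, this has probability at most $CZNe^{-cN^2/k^2}$.

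Suppose no reaction occurs in $[-6\ell,6\ell]$ during a trial. By Lemma 2, $J$ is then the net charge carried across the point $1/2$. Label exchanges carry none. A hop between $-1$ and $1$ flips $S_0$. A hop between 0 and 2 flips $S_1$, and carries to the right a charge equal to $-\frac12$ times the change of $S_0S_1$. If $S_0$ does not flip, these changes telescope and $|J|\le1$.

Thus, without a flip of $S_0$, each trial with $|J|\ge2$ contains a reaction in $[-6\ell,6\ell]$. For small $\beta$ this is a contradiction. ∎

Now suppose that $S_0$ has not flipped by time $T_{2j+1}$. By Lemma 6, outside probability $e^{-cj^{3/2}}$, at least $j/2$ of the boxes $(n,0)$ with $j<n\le2j$ are rich. At least $j/4$ of these levels have the same parity, and their bounds from Lemma 7 multiply. Hence
$$P(T_{2j+1})\le e^{-cj^{3/2}}+2^je^{-cjM_j/4}\le e^{-c'j^{3/2}}.$$
Since $\ln T_{2j+1}\asymp j$ and $P$ is nonincreasing, Theorem 2(ii) follows. ∎

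## V. Summary and conclusions

For a quench from random spins, the stretching exponent of the persistence is exactly $1/2$ throughout $0<\kappa<1$. For $\kappa>1$, the defect density and the excess energy are $O(\sqrt{\ln t/t})$, so the value $z'\simeq2.3$ cannot be asymptotic. For $\kappa>1$ and dilute initial defects,
$$\rho(t)\asymp\sqrt{\ln t/t},\qquad -\ln P(t)\asymp(\ln t)^{3/2}.$$

These forms suggest reading the exponents of [3] as effective ones. The local slope of $\sqrt{\ln t/t}$ corresponds to $z'=2.3$ near $t=2\times10^3$. The local persistence exponent would grow like $\sqrt{\ln t}$, and an initial upward drift was noted in [3].

We have not proved Theorem 2(ii) for $p=1/2$. What is missing is the conclusion of Lemma 5 at one sufficiently large time, since the rest of the proof applies to every $p$. We expect it to hold, but our argument does not exclude a regime with far fewer than $\sqrt{\ln t}$ defects per diffusion length. The point $\kappa=1$ and the global persistence are not treated here.

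## References

[1] B. Derrida, V. Hakim and V. Pasquier, Phys. Rev. Lett. **75**, 751 (1995).

[2] A. J. Bray, S. N. Majumdar and G. Schehr, Adv. Phys. **62**, 225 (2013).

[3] P. Sen and S. Dasgupta, *Persistence and dynamics in ANNNI chain*, arXiv:cond-mat/0411504.

[4] P. K. Das, S. Dasgupta and P. Sen, *Dynamics of unvisited sites in presence of mutually repulsive random walkers*, arXiv:cond-mat/0703144.

[5] S. Redner and P. L. Krapivsky, J. Phys. A **31**, 9229 (1998).

[6] M. Cheon and I. Chang, *Anisotropic domain growth of ANNNI model at low temperatures*, arXiv:cond-mat/0104027.

[7] J. Cardy, *Proportion of unaffected sites in a reaction-diffusion process*, arXiv:cond-mat/9409045.

[8] H. Spohn, Commun. Math. Phys. **125**, 3 (1989).

[9] D. Stephenson, Ann. Probab. **29**, 137 (2001).

[10] D. Freedman, Ann. Probab. **3**, 100 (1975); for continuous time, S. van de Geer, Ann. Statist. **23**, 1779 (1995).

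[11] T. Delmotte, Rev. Mat. Iberoamericana **15**, 181 (1999).

[12] P. Erdős and P. Tetali, Random Struct. Algorithms **1**, 245 (1990).

[13] A.-S. Sznitman, Invent. Math. **187**, 645 (2012).
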